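\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Bigl\|#1\Bigr\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Complemented unconditional sequences in JB$^*$-triples]
{Complemented unconditional sequences in JB$^*$-triples and in preduals of JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindenstrauss and Pe{\l}czy\'nski proved that a complemented unconditional basic sequence spans $c_0$ in a $C(K)$-space and $\ell_1$ in an $L^1$-space. We prove a noncommutative counterpart. A complemented unconditional basic sequence in a JB$^*$-triple spans an intersection of finitely many weighted $c_0$-sums of Hilbert spaces, and their number is bounded in terms of the projection and unconditionality constants alone. In particular, the span embeds in $c_0(\ell_2)$. In the predual of a JBW$^*$-triple one obtains a sum of finitely many weighted $\ell_1$-sums of Hilbert spaces. No absolute bound on the number of terms is possible. For symmetric norms and for norms without weights we determine exactly which spaces occur. The structure theorem appears to be new even for the compact operators and the trace class.
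\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
Normal functionals on a JBW$^*$-triple which are isometrically equivalent to the basis of $\ell_1(n)$ are pairwise orthogonal \cite{FR}, and A.M. Peralta and H. Pfitzner \cite{PP} showed that this is stable under small perturbations. Likewise, the range of a contractive projection on a JB$^*$-triple is again a JB$^*$-triple \cite{Kaup,Sta}. These results recover structure from the norm when the constants are equal or close to one. We are concerned here with the structure that remains when the constants are arbitrary.\smallskip

In the commutative case the basic answer is due to J. Lindenstrauss and A. Pe{\l}czy\'nski \cite{LP}: a normalized unconditional basis of a complemented subspace of $L^1$, respectively of $C(K)$, is equivalent to the basis of $\ell_1$, respectively of $c_0$. Thus it behaves like an orthogonal sequence. Among the compact operators there are further examples, such as a column or a $c_0$-sum of columns. Their norms have the form
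$$\norm{a}_{\cP,w}=\sup_{A\in\cP}\Bigl(\sum_{i\in A}w(i)|a_i|^2\Bigr)^{1/2},$$
where $\cP$ is a partition of the index set and $w$ is a positive weight.\smallskip

Our main result, Theorem \ref{t main}, says that finitely many norms of this kind always suffice. If $(e_i)$ is a normalized unconditional basis of a complemented subspace of a JB$^*$-triple, then
\begin{equation}\label{eq intro}
\Norm{\sum_i a_ie_i}\ \approx\ \max_{1\le k\le d}\norm{a}_{\cP_k,w_k},
\end{equation}
where $d$ and the constants of equivalence depend only on the norm of the projection and on the unconditionality constant. No subsequence is taken, and the theorem holds uniformly in finite dimensions. It follows that the space embeds in $c_0(\ell_2)$, however large the ambient triple is (Corollary \ref{c embed}). Corollary \ref{c predual} is the dual statement for preduals of JBW$^*$-triples, and so for all noncommutative $L^1$-spaces.\smallskip

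The proof occupies Sections \ref{sec kernel} and \ref{sec partitions}. Let $(x_j)$ be the given sequence in the triple and let $(\varphi_i)$ be the coefficient functionals of the projection. As in \cite{PP}, we measure the failure of orthogonality by the prehilbertian seminorms of the $\varphi_i$, evaluated at the $x_j$. Section \ref{sec kernel} shows that the resulting matrix determines the norm and satisfies a strong form of the maximum principle of potential theory. Section \ref{sec partitions}, which is combinatorial, shows that the norm defined by any such matrix is given by boundedly many partitions and weights.\smallskip

Section \ref{sec examples} deals with the converse. Every norm \eqref{eq intro} with $d\le2$ occurs in a C$^*$-algebra, and some with $d=3$ do not. A norm of the form $\sup_{F\in\cF}(\sum_{i\in F}|a_i|^2)^{1/2}$ occurs if and only if it is equivalent to one for which $\cF$ consists of two partitions (Theorem \ref{t unweighted}). With weights, arbitrarily many partitions may be needed (Corollary \ref{c many}). The symmetric norms which occur are exactly the norms $\max\{\norm{a}_\infty,\sqrt\omega\norm{a}_2\}$, up to constants independent of the dimension (Theorem \ref{t symmetric}). We do not give a criterion for general weights when $d\ge3$, and we do not treat non-atomic lattices.\smallskip

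The closest earlier result known to us is that of J. Bourgain, P. Casazza, J. Lindenstrauss and L. Tzafriri \cite{BCLT}. When the ambient space is $c_0(\ell_2)$ it gives \eqref{eq intro} with one partition and no weight, and dually for $\ell_1(\ell_2)$. For complemented subspaces of Schatten classes and of C$^*$-algebras see \cite{AL} and the survey \cite{Ros03}. A complemented subspace of a C$^*$-algebra is Hilbertian if it is reflexive \cite{Pis} and contains $c_0$ otherwise \cite{Pfi}, and there are subsequence principles in noncommutative $L^1$ \cite{RX}. These results do not describe the norm of a whole basis. Norms given by partitions and weights were introduced for subspaces of $L^p$, $2<p<\infty$, by D. Alspach and S. Tong \cite{AT1,AT2}, who allow infinitely many partitions. In our setting every $2$-convex unconditional norm can be written with infinitely many partitions, so the content of \eqref{eq intro} is that $d$ is finite.

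\section{Preliminaries}\label{sec preliminaries}

\noindent
All Banach spaces are complex. For JB$^*$-triples we refer to \cite{Chu}. They include the C$^*$-algebras and the Hilbert spaces, and they are stable under $c_0$-sums and $\ell_\infty$-sums. A JBW$^*$-triple is a JB$^*$-triple with a predual. The bidual of a JB$^*$-triple is an example.\medskip

\noindent{\sc Factorization}.
A Banach space $X$ \emph{$\lambda$-factors} through a Banach space $E$ if there are operators $T:X\to E$ and $S:E\to X$ with $ST=id_X$ and $\norm{S}\norm{T}\le\lambda$. This holds for some $\lambda$ exactly when $X$ is isomorphic to a complemented subspace of $E$. We speak of a \emph{normal $\lambda$-factorization} if $X$ is finite dimensional, $E$ is a von Neumann algebra, $\norm T\le1$, $\norm S\le\lambda$ and $S$ is weak$^*$-continuous.

\begin{lemma}\label{l CI}
There is a universal constant $\kappa\ge1$ such that every finite dimensional space which $\lambda$-factors through a JB$^*$-triple has a normal $\kappa\lambda$-factorization.
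\end{lemma}

\begin{proof}
C.-H. Chu and B. Iochum \cite{CI} proved that the predual of a JBW$^*$-triple is isomorphic to a complemented subspace of the predual of a von Neumann algebra. Hence every JBW$^*$-triple factors through a von Neumann algebra. One constant $\kappa$ works for all of them, since otherwise an $\ell_\infty$-sum of JBW$^*$-triples would not factor at all. If $X$ is finite dimensional and $\lambda$-factors through $E$, then it $\lambda$-factors through $E^{**}$, and so it $\kappa\lambda$-factors through a von Neumann algebra. Passing to the bidual of the latter makes $S$ weak$^*$-continuous.
\end{proof}

\noindent{\sc Domination by states}.
Let $M$ be a von Neumann algebra and let $0\ne\varphi\in M_*$. The polar decompositions of $\varphi$ and of its adjoint \cite[\S III.4]{Tak} give normal states $\rho,\rho'$ such that
\begin{equation}\label{eq polar}
|\varphi(y)|^2\le\norm\varphi^2\rho(y^*y),\qquad|\varphi(y)|^2\le\norm\varphi^2\rho'(yy^*)\qquad\forall y\in M.
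\end{equation}
The quantity $\frac12(\rho(y^*y)+\rho'(yy^*))$ is the square of the prehilbertian seminorm associated with $\varphi/\norm\varphi$. We also need U. Haagerup's form of the noncommutative Grothendieck inequality.

\begin{lemma}\label{l GT}\cite[Th.\ 1.1 and Prop.\ 2.3]{Haa}
For every bounded bilinear form $V$ on a product $A\times B$ of C$^*$-algebras there are states $f_1,f_2$ on $A$ and $g_1,g_2$ on $B$ such that
$$|V(a,b)|\le\norm V\bigl(f_1(a^*a)+f_2(aa^*)\bigr)^{1/2}\bigl(g_1(b^*b)+g_2(bb^*)\bigr)^{1/2}.$$
If $A$ and $B$ are von Neumann algebras and $V$ is separately weak$^*$-continuous, the states can be taken normal. $\hfill\Box$
\end{lemma}

\noindent{\sc Sequence lattices, partitions and weights}.
A \emph{sequence lattice} $X$ on a set $I$ is the completion of the finitely supported scalar families under a norm for which the unit vectors $e_i$ have norm one and $|a|\le|b|$ implies $\norm a\le\norm b$. A space with a normalized unconditional basis becomes a sequence lattice under the usual renorming. For $F\subset I$ we write $X_F$ for the closed span of $(e_i)_{i\in F}$. For a finitely supported function $t\ge0$ on $I$ we put
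$$N(t)=\norm{\sqrt t\,}_X^2,\qquad t(A)=\sum_{i\in A}t_i,\qquad\ip wt=\sum_iw(i)t_i.$$

A \emph{system of length $d$} on $I$ consists of partitions $\cP_1,\dots,\cP_d$ of $I$, whose members are called \emph{blocks}, and weights $w_1,\dots,w_d:I\to(0,1]$. Its norm is
$$\tn a=\max_{k\le d}\norm a_{\cP_k,w_k},$$
and its space is the completion of the finitely supported families under this norm. The system is \emph{unweighted} if all the $w_k$ are equal to $1$. The \emph{multiplicity} of a family of functions on $I$ is the largest number of its members that are non-zero at one point.

\begin{lemma}\label{l split}
Let $(v_\alpha)$ be a finite family of functions $I\to[0,1]$ of multiplicity at most $d$. Then there is a system of length $d$ such that, for finitely supported $t\ge0$,
$$\frac1d\max_\alpha\ip{v_\alpha}t\le\tn{\sqrt t\,}^2\le\max\Bigl\{\norm t_\infty,\ \max_\alpha\ip{v_\alpha}t\Bigr\}.$$
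It is unweighted if the $v_\alpha$ are characteristic functions.
\end{lemma}

\begin{proof}
Order the indices, and let $\alpha_k(i)$ be the $k$-th index $\alpha$ with $v_\alpha(i)>0$. Take the level sets of $\alpha_k$ as blocks of $\cP_k$, with $w_k(i)=v_{\alpha_k(i)}(i)$. A point where $\alpha_k$ is undefined becomes a block by itself, with weight $1$. Each $\ip{v_\alpha}t$ splits into at most $d$ block sums, and both inequalities follow.
\end{proof}

\begin{lemma}\label{l compact}
Let $X$ be a sequence lattice on $I$ and let $c,c'\ge1$. Suppose that every finite $F\subset I$ carries a system of length $d$ with $c^{-1}\tn\cdot\le\norm\cdot\le c'\tn\cdot$ on $X_F$. Then $I$ carries such a system for $X$. It is unweighted if the given ones are.
\end{lemma}

\begin{proof}
Take an ultrafilter on the finite subsets of $I$ which contains all the sets $\{F:F\supset F_0\}$. Put $i$ and $j$ in the same block of $\cP_k$ if this is so for almost all $F$, and let $w_k(i)$ be the limit of the weights. The inequalities pass to the limit on finitely supported vectors. If $w_k(i)=0$, make $\{i\}$ a block of $\cP_k$ with weight $1$. This preserves the inequalities because $|a_i|\le\norm a$.
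\end{proof}

\section{The kernel of a complemented unconditional sequence}\label{sec kernel}

\noindent
In this section $I$ is finite and $X$ is a sequence lattice on $I$ with a normal $\lambda$-factorization $T:X\to M$, $S:M\to X$. We write $x_i=Te_i$ and $Sy=\sum_i\varphi_i(y)e_i$. Thus $\norm{x_i}\le1$, $\norm{\varphi_i}\le\lambda$ and $\varphi_i(x_i)=1$. Let $\rho_i,\rho_i'$ be the states associated with $\varphi_i$ in \eqref{eq polar}, and define
$$K(i,j)=\tfrac12\bigl(\rho_i(x_j^*x_j)+\rho_i'(x_jx_j^*)\bigr).$$
Then $0\le K(i,j)\le1$ and $K(i,i)\ge\lambda^{-2}$. For $t\ge0$ we put
$$Kt(i)=\sum_jK(i,j)t_j,\qquad\norm t_K=\max_iKt(i).$$

\begin{lemma}\label{l square}
For all $t\ge0$ and all $y_i\in M$ we have
\begin{gather}
\max\Bigl\{\Norm{\sum_it_ix_i^*x_i},\Norm{\sum_it_ix_ix_i^*}\Bigr\}\le N(t),\label{eq upper}\\
\Norm{\sum_i\varphi_i(y_i)e_i}_X\le2\lambda\max\Bigl\{\Norm{\sum_iy_i^*y_i},\Norm{\sum_iy_iy_i^*}\Bigr\}^{1/2}.\label{eq lower}
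\end{gather}
\end{lemma}

\begin{proof}
The elements $x=\sum_i\pm\sqrt{t_i}\,x_i$ satisfy $\norm x^2\le N(t)$. Averaging $x^*x$ and $xx^*$ over the signs gives \eqref{eq upper}. For $b$ in the unit ball of $X^*$, the form $V(z,y)=\sum_iz_ib_i\varphi_i(y)$ on $\ell_\infty(I)\times M$ has norm at most $\lambda$. By Lemma \ref{l GT} and the Cauchy--Schwarz inequality,
$$\sum_i|b_i\varphi_i(y_i)|=\sum_i|V(e_i,y_i)|\le\sqrt2\,\lambda\Bigl(g_1\Bigl(\sum_iy_i^*y_i\Bigr)+g_2\Bigl(\sum_iy_iy_i^*\Bigr)\Bigr)^{1/2}.$$
This gives \eqref{eq lower}.
\end{proof}

\noindent
In the next proof each $x_i$ is made almost orthogonal to its predecessors, at a small cost in the value of $\varphi_i$. In \cite{PP} such cuts are made with Peirce projections and Bergmann operators. We use resolvents, because their contributions telescope.

\begin{proposition}\label{p kernel}
Put $C=64\lambda^4$. For every non-zero $t\ge0$ there is a non-empty set $A\subset\supp t$ such that
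$$K(t1_A)\ge N(t)/C\quad\mbox{on }A.$$
Moreover, $\norm t_K\le N(t)\le C\norm t_K$.
\end{proposition}

\begin{proof}
We have $\norm t_K\le N(t)$ by \eqref{eq upper}. Put
$$\delta=\max_{\emptyset\ne A\subset\supp t}\ \min_{i\in A}K(t1_A)(i).$$
Since $0<\delta\le\norm t_K$, it suffices to show that $N(t)\le C\delta$.

Every non-empty $A\subset\supp t$ contains a point at which $K(t1_A)\le\delta$. Remove such points one at a time, starting from $A=\supp t$, and number them in reverse order. Then $\supp t=\{1,\dots,n\}$ and
\begin{equation}\label{eq order}
\sum_{j\le i}K(i,j)t_j\le\delta\qquad\forall i\le n.
\end{equation}
Let $s=4\lambda^2\delta$, and for $0\le i\le n$ define
$$H_i=\frac1s\sum_{j\le i}t_jx_j^*x_j,\quad H_i'=\frac1s\sum_{j\le i}t_jx_jx_j^*,\quad r_i=(1+H_i)^{-1},\quad l_i=(1+H_i')^{-1}.$$
Put $y_i=\sqrt{t_i}\,l_ix_ir_i$ for $1\le i\le n$. The identity
$$r_{i-1}-r_i-r_i(H_i-H_{i-1})r_i=(r_{i-1}-r_i)(1+H_{i-1})(r_{i-1}-r_i)$$
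shows that $y_i^*y_i\le s\,r_i(H_i-H_{i-1})r_i\le s(r_{i-1}-r_i)$. Hence $\sum_iy_i^*y_i\le s$. In the same way $\sum_iy_iy_i^*\le s$.

Since $h^2/(1+h)^2\le h/4$ for $h\ge0$, we have $(1-r_i)^2\le H_i/4$ and $(1-l_i)^2\le H_i'/4$. Write
$$x_i-l_ix_ir_i=(1-l_i)x_i+l_ix_i(1-r_i).$$
By \eqref{eq polar} and \eqref{eq order},
$$|1-\varphi_i(l_ix_ir_i)|\le\frac\lambda2\bigl(\rho_i'(H_i')^{1/2}+\rho_i(H_i)^{1/2}\bigr)\le\lambda\sqrt{\delta/s}=\frac12.$$
Thus $|\varphi_i(y_i)|\ge\frac12\sqrt{t_i}$. Now \eqref{eq lower} gives $\frac12N(t)^{1/2}\le2\lambda\sqrt s$, that is, $N(t)\le64\lambda^4\delta$.
\end{proof}

\section{Finitely many partitions and weights}\label{sec partitions}

\noindent
We now pass from the kernel to partitions. Up to Theorem \ref{t kernel}, $I$ is finite, $K$ is any non-negative matrix on $I$ with positive diagonal, and all functions on $I$ are non-negative. We abbreviate $\norm t=\max_iKt(i)$. This quantity is monotone, positively homogeneous and subadditive. Our only hypothesis is that, for some $C\ge1$,
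\begin{equation}\label{eq core}
\begin{gathered}
\mbox{every }t\ne0\mbox{ has a restriction }u=t1_A\ne0\\
\mbox{such that }Ku\ge\norm t/C\mbox{ on }\supp u.
\end{gathered}
\end{equation}
Such a $u$ is called a \emph{core} of $t$. By Proposition \ref{p kernel}, the kernel of Section \ref{sec kernel} satisfies \eqref{eq core}. None of the constants below depends on $I$, and they depend on $K$ only through $C$.\smallskip

A \emph{minorant} is a function $g$ with $\ip gt\le\norm t$ for all $t$. The rows of $K$ are minorants. So are convex combinations of minorants and functions below a minorant. We look for a family of minorants which has bounded multiplicity and computes the norm up to a constant.

\begin{lemma}\label{l triangular}
Let $\norm{y_k}\le1$ for $k=1,\dots,n$. Suppose that $K(\sum_{l<k}y_l)\le1$ on $\supp y_k$ for all $k$, or that $K(\sum_{l>k}y_l)\le1$ on $\supp y_k$ for all $k$. Then $\norm{\sum_ky_k}\le2C$.
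\end{lemma}

\begin{proof}
By symmetry it is enough to treat the first case. We may assume that $t=\sum_ky_k\ne0$. Let $u$ be a core of $t$, let $k$ be the largest index for which $\supp y_k$ meets $\supp u$, and let $i$ be a common point. Then $u\le y_1+\dots+y_k$, so $\norm t/C\le Ku(i)\le2$.
\end{proof}

\noindent
Put $\theta=1/(2C^2)$. A \emph{cell} is a function $u\ne0$ with $\norm u\le1$ and $Ku\ge\theta$ on $\supp u$. In particular $\norm u\ge\theta$. We say that a minorant $g$ \emph{$(\eps,\eta)$-controls} $u$ if, for every $y$,
$$\ip gy\le\eta\quad\Longrightarrow\quad\norm{u1_{\{Ky>1\}}}\le\eps.$$
Control allows us to arrange the hypothesis of Lemma \ref{l triangular} by discarding a small part of $u$.

\begin{lemma}\label{l cell}
For every $\eps>0$ there is $\eta=\eta(C,\eps)\in(0,\theta]$ with the following property. For every $t\ne0$ there is a cell $u$ with $\eta\norm tu\le t$ which is $(\eps,\eta)$-controlled by some minorant.
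\end{lemma}

\begin{proof}
We may assume that $\eps\le1/C$ and $\norm t=1$. Put
$$L=\lfloor4C^2\rfloor+1,\qquad\zeta=\eps^L/L,\qquad\eta=\zeta/3.$$
We construct non-zero functions $t_k\le\eps^{1-k}t$ such that $\norm{t_k}\le1$ and $Kt_k\ge1/C$ on $\supp t_k$. Let $t_1$ be a core of $t$.

Suppose that $t_k$ is given and $k\le L$. The matrix $Q(i,j)=K(i,j)t_k(j)$ has row sums at most one. The row vector $\pi=\sum_{n\ge0}2^{-n}(1,\dots,1)Q^n$ is strictly positive and satisfies $\pi Q\le2\pi$. We regard it as a measure on $I$. Among the sets $P$ with $\norm{t_k1_P}\ge\eps$, of which $I$ is one, choose $P_k$ of least measure. Put
$$E_k=\{K(t_k1_{P_k})\ge\zeta\}.$$
Then $\zeta\pi(E_k)\le(\pi Q)(P_k)\le2\pi(P_k)$.

If $\norm{t_k1_{E_k}}\ge1/(2C)$, we stop and take a core $u$ of $t_k1_{E_k}$. It is a cell, and $\eta u\le t$. Consider the minorant
$$g=\frac1{\pi(E_k)}\sum_{i\in E_k}\pi_iK(i,\cdot).$$
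If $\ip gy\le\eta$, then the set $P=E_k\cap\{Ky>1\}$ satisfies $\pi(P)\le\eta\pi(E_k)<\pi(P_k)$. By minimality $\norm{t_k1_P}<\eps$. Hence $g$ $(\eps,\eta)$-controls $u$, as required.

If $\norm{t_k1_{E_k}}<1/(2C)$, let $t_{k+1}$ be a core of $t_k1_{P_k}/\norm{t_k1_{P_k}}$. Then $t_{k+1}\le\eps^{-1}t_k1_{P_k}$.

It remains to see that the second alternative cannot hold for all $k\le L$. Suppose that it does, and put $y_k=t_k1_{I\setminus E_k}$. The supports of the $t_k$ decrease, so $Ky_k\ge1/(2C)$ on $\supp t_L$ for all $k\le L$. Therefore $\norm{\sum_{k\le L}y_k}\ge L/(2C)>2C$. On the other hand $\sum_{k<l\le L}y_l\le\zeta^{-1}t_k1_{P_k}$, so $K(\sum_{k<l\le L}y_l)\le1$ outside $E_k$. This contradicts Lemma \ref{l triangular}.
\end{proof}

\noindent
We fix the constants
$$\eta_0=\eta(C,\theta/2),\qquad m=\lfloor4C/\theta\rfloor+1,\qquad\gamma=\eta_0^2/m^2.$$
A cell $u$ is \emph{regular} if some minorant $(\theta/2,\eta_0)$-controls it. For each regular cell we fix such a minorant $g_u$. For $0\le r\le m$, a \emph{tower of height $r$} is a sequence $u_1,\dots,u_r$ of regular cells such that
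$$\ip{g_{u_k}}{u_l}\le\eta_0/m\qquad\forall k<l.$$
Its \emph{base} is the set $\bigcap_k\{Ku_k\ge\theta\}$, and its \emph{minorant} is $\frac1m\sum_kg_{u_k}$. The tower of height $0$ has base $I$ and minorant $0$. Let $p_r(t)$ be the maximum of $\norm{t1_A}$ over the bases $A$ of towers of height $r$, where a maximum over the empty set is $0$. Thus $p_0(t)=\norm t$.

\begin{lemma}\label{l tower}
We have $p_m=0$. If a tower of height $r<m$ has base $A$ and minorant $v$, then the following hold.
\begin{enumerate}
\item[(a)] If $u$ is a regular cell and $p_{r+1}(u)<\norm{u1_A}$, then $\ip vu\ge\eta_0/m^2\ge\gamma$.
\item[(b)] If $\supp y\subset A$, $\norm y=1$ and $p_{r+1}(y)<\gamma$, then $\ip vy\ge\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ be a tower, and let $y_k$ be the restriction of $u_k$ to the set where $K(\sum_{l>k}u_l)\le1$. Since $\ip{g_{u_k}}{\sum_{l>k}u_l}\le\eta_0$, we have $\norm{u_k-y_k}\le\theta/2$. At a point of the base we would get $K(\sum_ky_k)\ge m\theta/2>2C$, contrary to Lemma \ref{l triangular}. So the base is empty, and $p_m=0$.

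(a) If $\ip vu<\eta_0/m^2$, then appending $u$ to the given tower produces a tower of height $r+1$. Its base contains $A\cap\supp u$, so $p_{r+1}(u)\ge\norm{u1_A}$.

(b) Lemma \ref{l cell} gives a regular cell $u$ with $\eta_0u\le y$. Then
$$p_{r+1}(u)<\gamma/\eta_0\le\theta\le\norm u=\norm{u1_A}.$$
By (a), $\ip vy\ge\eta_0\ip vu\ge\gamma$.
\end{proof}

\begin{theorem}\label{t kernel}
For every $C\ge1$ there is a natural number $D$ with the following property. If $K$ satisfies \eqref{eq core}, there is a finite family $\cW$ of minorants, of multiplicity at most $D$, such that
$$\norm t\le D\max_{w\in\cW}\ip wt\qquad\forall t\ge0.$$
\end{theorem}

\begin{proof}
By induction on $r=0,\dots,m$ we find a natural number $D_r$, depending only on $C$ and $r$, and a finite family $\cW_r$ of minorants of multiplicity at most $D_r$, such that
\begin{equation}\label{eq ind}
\norm t\le D_r\max\{q_r(t),p_r(t)\}\quad\forall t,\qquad\mbox{where }q_r(t)=\max_{w\in\cW_r}\ip wt.
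\end{equation}
For $r=0$ take $D_0=1$ and the empty family. The case $r=m$ is the theorem, because $p_m=0$. Suppose that \eqref{eq ind} holds for some $r<m$. Define successively
\begin{gather*}
n_0=\lfloor4C/\gamma\rfloor+1,\qquad n=4^{n_0},\qquad a=\frac\gamma{2D_r},\qquad b=2^{-n}a,\qquad\tau=\frac bn,\\
\eps=\frac{\gamma b}2,\qquad\eta_1=\eta(C,\eps\eta_0\theta).
\end{gather*}
Note that $\tau\le\gamma\le\theta$. Choose $\delta>0$ and a natural number $\nu$ such that
$$\delta<\min\Bigl\{\frac\tau{2D_r},\ \gamma b,\ \frac{\eta_1b}n\Bigr\},\qquad\frac{a\tau\nu}{2D_r}\ge n.$$

Call a regular cell \emph{fine} if it is also $(\eps,\eta_1)$-controlled by some minorant. Then
\begin{equation}\label{eq fine}
\mbox{if }\norm t=1,\mbox{ there is a fine cell }u\mbox{ with }\eta_0\eta_1\theta\,u\le t.
\end{equation}
Indeed, Lemma \ref{l cell} gives a cell $u'$ with $\eta_1u'\le t$ which is $(\eps\eta_0\theta,\eta_1)$-controlled by a minorant $h$. A second application gives a regular cell $u$ with $\eta_0\theta u\le u'$, and $h$ $(\eps,\eta_1)$-controls $u$.

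Call a fine cell $u$ \emph{missed} if $q_r(u)\le\delta$ and $p_{r+1}(u)\le\delta$. We select missed cells $u_1,u_2,\dots$ one after another. Once $u_k$ is selected, we take a minorant $h_k$ which $(\eps,\eta_1)$-controls it and put
$$B_k=\{Ku_k\ge\tau\},\qquad w_k=h_k1_{B_k}.$$
The selection continues for as long as it is possible to maintain
\begin{equation}\label{eq greedy}
\ip{w_k}{u_l}\le\delta\qquad\forall k<l.
\end{equation}

We {\sc claim} that no point belongs to $\nu$ of the sets $B_k$.\smallskip

The following observation will be used twice. Let $s\ge\tau$, let $J$ be a non-empty finite set of indices, and suppose that some minorant $g$ satisfies $\ip g{u_k}\ge s$ for all $k\in J$. Then there is a tower of height $r$ whose base $A$ satisfies
\begin{equation}\label{eq average}
\norm{u_k1_A}\ge\frac s{2D_r}\quad\mbox{for at least }\frac{s|J|}{2D_r}\mbox{ indices }k\in J.
\end{equation}
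To see this, let $\bar u$ be the average of the $u_k$, $k\in J$. Then $\norm{\bar u}\ge s$ and $q_r(\bar u)\le\delta<s/D_r$. By \eqref{eq ind} there is a base $A$ with $\norm{\bar u1_A}\ge s/D_r$. The numbers $\norm{u_k1_A}$ lie in $[0,1]$ and have average at least $s/D_r$, which gives \eqref{eq average}.\smallskip

Suppose now that a point $i$ belongs to $\nu$ of the $B_k$. Apply the observation to these indices with $g=K(i,\cdot)$ and $s=\tau$. We obtain a tower, with base $A$ and minorant $v$, and at least $\tau\nu/(2D_r)$ indices $k$ for which $\norm{u_k1_A}>\delta\ge p_{r+1}(u_k)$. By Lemma \ref{l tower}(a), these indices satisfy $\ip v{u_k}\ge\gamma$. Apply the observation to them with $g=v$ and $s=\gamma$. We obtain a second tower of height $r$, with base $A'$ and minorant $v'$, and a set $J$ of $n$ indices such that
$$\norm{u_l1_{A'}}\ge a\qquad\forall l\in J.$$

The sets $B_k$, $k\in J$, cut $A'$ into at most $2^n$ atoms. For each $l\in J$ choose an atom $S_l$ with $\norm{u_l1_{S_l}}\ge b$, and put $y_l=u_l1_{S_l}/\norm{u_l1_{S_l}}$. Then $y_l\le u_l/b$, so $p_{r+1}(y_l)\le\delta/b<\gamma$. By Lemma \ref{l tower}(b),
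\begin{equation}\label{eq seen}
\ip{v'}{y_l}\ge\gamma\qquad\forall l\in J.
\end{equation}
For $k<l$ in $J$, either $S_l\cap B_k=\emptyset$ or $S_l\subset B_k$. By Ramsey's theorem the same alternative holds for all pairs in some $J_0\subset J$ with $|J_0|=n_0$. In the rest of the proof of the claim all indices lie in $J_0$.\smallskip

In the first case $Ky_k\le\tau/b=1/n$ on $S_l$ whenever $k<l$. Then \eqref{eq seen} and Lemma \ref{l triangular} give $n_0\gamma\le\norm{\sum_ly_l}\le2C$, which contradicts the choice of $n_0$.

In the second case \eqref{eq greedy} gives
$$\Bigl\langle h_k,\sum_{l>k}y_l\Bigr\rangle=\sum_{l>k}\ip{w_k}{y_l}\le\frac{n\delta}b\le\eta_1.$$
Let $y_k'$ be the restriction of $y_k$ to the set where $K(\sum_{l>k}y_l)\le1$. As $h_k$ controls $u_k$, we have $\norm{y_k-y_k'}\le\eps/b=\gamma/2$. Hence $\ip{v'}{y_k'}\ge\gamma/2$ by \eqref{eq seen}. Lemma \ref{l triangular} now gives $n_0\gamma/2\le\norm{\sum_ky_k'}\le2C$, again a contradiction. This proves the claim.\smallskip

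Each $B_k$ contains $\supp u_k$ and is therefore non-empty. Since $I$ is finite, the claim shows that the selection stops. Let $\cW_{r+1}$ consist of $\cW_r$ and the $w_k$. Its multiplicity is at most $D_r+\nu$. Because the selection has stopped, every missed cell $u$ satisfies $\ip{w_k}u>\delta$ for some $k$. Thus every fine cell satisfies $\max\{q_{r+1}(u),p_{r+1}(u)\}>\delta$. By \eqref{eq fine}, the inequality \eqref{eq ind} holds for $r+1$ with any integer
$$D_{r+1}\ge\max\{D_r+\nu,\ (\eta_0\eta_1\theta\delta)^{-1}\}.\qedhere$$
\end{proof}

\noindent
We can now prove the structure theorem. Its hypothesis holds in particular when $X$ itself $\lambda$-factors through a JB$^*$-triple, since every $X_F$ is contractively complemented in $X$.

\begin{theorem}\label{t main}
For every $\lambda\ge1$ there is a natural number $d=d(\lambda)$ with the following property. Let $X$ be a sequence lattice on an arbitrary set $I$, and suppose that $X_F$ $\lambda$-factors through a JB$^*$-triple for every finite $F\subset I$. Then there are partitions $\cP_1,\dots,\cP_d$ of $I$ and weights $w_1,\dots,w_d:I\to(0,1]$ such that
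\begin{equation}\label{eq main}
\frac1d\norm a_X\le\max_{k\le d}\ \sup_{A\in\cP_k}\Bigl(\sum_{i\in A}w_k(i)|a_i|^2\Bigr)^{1/2}\le\norm a_X\qquad\forall a\in X.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{l compact} we may assume that $I$ is finite. Lemma \ref{l CI} and Proposition \ref{p kernel} give a kernel $K$ which satisfies \eqref{eq core} and $\norm t_K\le N(t)\le C\norm t_K$, with $C=64(\kappa\lambda)^4$. Theorem \ref{t kernel} gives a family $\cW$ of multiplicity at most $D$ such that
$$\max_{w\in\cW}\ip wt\le N(t)\le CD\max_{w\in\cW}\ip wt.$$
Its members take values in $[0,1]$, because the $e_i$ have norm one. Lemma \ref{l split} turns $\cW$ into a system of length $D$ with $\tn a\le\norm a_X\le\sqrt C\,D\,\tn a$. Take an integer $d\ge\sqrt C\,D$, and repeat one partition and its weight to reach length $d$.
\end{proof}

\begin{corollary}\label{c embed}
A complemented subspace of a JB$^*$-triple which has an unconditional basis is isomorphic to a subspace of $c_0(\ell_2)$. An $n$-dimensional sequence lattice which $\lambda$-factors through a JB$^*$-triple embeds, with distortion at most $d(\lambda)$, in an $\ell_\infty$-sum of Hilbert spaces of total dimension $d(\lambda)n$.
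\end{corollary}

\begin{proof}
Send $a$ to the family of vectors $(\sqrt{w_k(i)}\,a_i)_{i\in A}\in\ell_2(A)$, where $k\le d$ and $A\in\cP_k$. By \eqref{eq main} this is an embedding in the $\ell_\infty$-sum of these spaces. A finitely supported $a$ has only finitely many non-zero components, so the range lies in the $c_0$-sum.
\end{proof}

\begin{corollary}\label{c predual}
Let $Z$ be a sequence lattice on $I$ which $\lambda$-factors through the predual of a JBW$^*$-triple, and let $d=d(\lambda)$. Then there is a system of length $d$ such that, for all finitely supported $b$,
$$\norm b_Z\le\inf_{b=b_1+\dots+b_d}\ \sum_{k=1}^d\ \sum_{A\in\cP_k}\Bigl(\sum_{i\in A}\frac{|b_k(i)|^2}{w_k(i)}\Bigr)^{1/2}\le d\norm b_Z.$$
\end{corollary}

\begin{proof}
Let $X$ be the closed span of the coordinate functionals in $Z^*$. For finite $F$, the space $X_F=(Z_F)^*$ $\lambda$-factors through the JBW$^*$-triple. So \eqref{eq main} holds for $X$. The assertion is its dual form on $F=\supp b$. The infimum is unchanged if the $b_k$ are required to be supported in $F$.
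\end{proof}

\section{The systems which occur in C$^*$-algebras}\label{sec examples}

\noindent
We begin with systems of length two, where one partition can be placed along rows and the other along columns. The construction uses generalized circular elements in the manner of G. Pisier and D. Shlyakhtenko \cite{PS}.

\begin{proposition}\label{p two}
The space of any system of length two $2$-factors through a C$^*$-algebra.
\end{proposition}

\begin{proof}
Let $P_i\in\cP_1$ and $Q_i\in\cP_2$ be the blocks containing $i$, and put $\beta_i=w_1(i)^{1/2}$, $\alpha_i=w_2(i)^{1/2}$. Let $H$ be the full Fock space over a Hilbert space with orthonormal basis $(\xi_i,\eta_i)_{i\in I}$. Denote by $\Omega$ the vacuum, by $p_\Omega$ the projection onto it, and by $\ell(\cdot)$, $r(\cdot)$ the left and right creation operators. Put
$$c_i=\alpha_i\ell(\xi_i)+\beta_i\ell(\eta_i)^*,\qquad c_i'=\beta_ir(\xi_i)+\alpha_ir(\eta_i)^*.$$
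The relations $[\ell(\xi),r(\eta)]=0$ and $[\ell(\xi)^*,r(\eta)]=\ip\eta\xi p_\Omega$ show that $c_i'$ commutes with all $c_j$ and $c_j^*$. For $z$ in the C$^*$-algebra generated by the $c_j$ we therefore have
\begin{equation}\label{eq modular}
\beta_i\ip{z\Omega}{\xi_i}=\ip{z\Omega}{c_i'\Omega}=\ip{z(c_i')^*\Omega}\Omega=\alpha_i\ip{z\eta_i}\Omega.
\end{equation}

Let $E$ be the C$^*$-algebra generated by the operators $x_i=e_{P_i,Q_i}\otimes c_i$ on $\ell_2(\cP_1\sqcup\cP_2)\otimes H$, where the $e_{P,Q}$ are matrix units. Put $Ta=\sum_ia_ix_i$. The left creation operators of orthonormal vectors are isometries with orthogonal ranges, so
$$\norm{Ta}\le\norm a_{\cP_2,w_2}+\norm a_{\cP_1,w_1}\le2\tn a.$$
By \eqref{eq modular} we may define, for $y\in E$,
$$\varphi_i(y)=\alpha_i^{-1}\ip{y(\delta_{Q_i}\otimes\Omega)}{\delta_{P_i}\otimes\xi_i}=\beta_i^{-1}\ip{y(\delta_{Q_i}\otimes\eta_i)}{\delta_{P_i}\otimes\Omega}.$$
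Let $Sy=(\varphi_i(y))_i$. Bessel's inequality, applied to the first expression on the blocks of $\cP_2$ and to the second on the blocks of $\cP_1$, gives $\tn{Sy}\le\norm y$. If $y$ is a polynomial in the $x_j$ and $x_j^*$, then $Sy$ is finitely supported. So $S$ maps $E$ into the space of the system. Finally $\varphi_i(x_j)=\delta_{ij}$, whence $ST=id$.
\end{proof}

\noindent
Without weights there is no room for a third direction. In the next lemma $\cB$ is the disjoint union of $\cP_1,\dots,\cP_d$, so that blocks of different partitions count as different even if they coincide as sets.

\begin{lemma}\label{l three}
For every $\lambda\ge1$ there is $\eps>0$ with the following property. Let $I$ be finite and $d\ge3$, and suppose that the space of an unweighted system $\cP_1,\dots,\cP_d$ has a normal $\lambda$-factorization. Then every probability measure $\mu$ on $I$ satisfies
$$\Delta:=\sum_{A\in\cB}m(A)\ge\eps,\qquad\mbox{where }m(A)=\max_{B\in\cB,\ B\ne A}\mu(A\cap B).$$
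\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec kernel}, and put $h_i=x_i^*x_i+x_ix_i^*$. Let $A_k(i)$ be the block of $\cP_k$ containing $i$. Points and blocks of measure zero are ignored.

For $A\in\cB$, the form $V(y,z)=\sum_{i\in A}\varphi_i(y)\overline{\varphi_i(z^*)}$ has norm at most $\lambda^2$. Let $\sigma_A$ be the average of the four normal states given by Lemma \ref{l GT}. Taking $z=y^*$ we obtain
\begin{equation}\label{eq block state}
|\varphi_i(y)|^2\le2\lambda^2\sigma_A(y^*y+yy^*)\qquad\forall i\in A,\ y\in M.
\end{equation}
For $k\in\{1,2\}$ and $A\in\cP_k$ define
$$\psi_A=\sum_{l\in\{1,2,3\}\setminus\{k\}}\ \sum_{B\in\cP_l}\frac{\mu(A\cap B)}{\mu(A)}\,\sigma_B.$$
We first show that
\begin{equation}\label{eq psi}
\sum_i\mu(i)\,\psi_{A_k(i)}(h_i)\le4\Delta.
\end{equation}
For $B\in\cP_l$, $l\ne k$, put $t_B(i)=\mu(i)\mu(A_k(i)\cap B)/\mu(A_k(i))$. The left side of \eqref{eq psi} equals $\sum_l\sum_B\sigma_B(\sum_it_B(i)h_i)$, which is at most $2\sum_l\sum_BN(t_B)$ by \eqref{eq upper}. A block $G$ of $\cP_k$ has $t_B(G)=\mu(G\cap B)\le m(B)$. Any other $G\in\cB$ has
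$$t_B(G)=\sum_{A\in\cP_k}\mu(A\cap G)\frac{\mu(A\cap B)}{\mu(A)}\le\sum_{A\in\cP_k}m(A)\frac{\mu(A\cap B)}{\mu(A)}.$$
Hence $\sum_{B\in\cP_l}N(t_B)\le\sum_{B\in\cP_l}m(B)+\sum_{A\in\cP_k}m(A)\le\Delta$. As $l$ takes two values, \eqref{eq psi} follows.\smallskip

Next we separate $\sigma_A$ from $\psi_A$ by a projection. Fix a natural number $R$. For $s\ge1$ let $f(s)\in[0,1]$ be the norm of the positive part of $\sigma_A-s\psi_A$, and let $p(s)$ be its support projection. Evaluation at $p(s)$ gives $f(s/2)\ge f(s)+\frac s2\psi_A(p(s))$. Hence there is $s\in\{2,4,\dots,2^R\}$ for which $p_A=p(s)$ satisfies $s\psi_A(p_A)\le2/R$. In particular $\psi_A(p_A)\le1/R$. On $(1-p_A)M(1-p_A)$ we have $\sigma_A\le s\psi_A$. Since
$$(1-p_A)h_i(1-p_A)\le2h_i+2p_Ah_ip_A\le2h_i+4p_A,$$
it follows that
\begin{equation}\label{eq cut}
\sigma_A\bigl((1-p_A)h_i(1-p_A)\bigr)\le2^{R+1}\psi_A(h_i)+8/R.
\end{equation}

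For a point $i$ write $\sigma_l=\sigma_{A_l(i)}$ and $p_k=p_{A_k(i)}$, and consider
$$\sum_{k=1}^2\Bigl(\sigma_k\bigl((1-p_k)h_i(1-p_k)\bigr)+\sum_{l\in\{1,2,3\}\setminus\{k\}}\sigma_l(p_k)\Bigr).$$
The $\mu$-average of the inner sum over $l$ is $\sum_{A\in\cP_k}\mu(A)\psi_A(p_A)\le1/R$. By \eqref{eq psi} and \eqref{eq cut}, the whole expression has average at most
$$z^2:=2^{R+4}\Delta+18/R.$$
Fix a point $i$ at which it is at most $z^2$, and write $|y|_l=\sigma_l(y^*y)^{1/2}$. For $x\in\{x_i,x_i^*\}$ and $k\in\{1,2\}$ we then have $|x(1-p_k)|_k\le z$, and $|xp_k|_l\le z$ if $l\ne k$. Consequently the self-adjoint contractions $c_1=p_1$, $c_2=p_2$, $c_3=1-p_1-p_2$ satisfy
$$|xc_k|_l\le2z\qquad\mbox{for all }k\ne l\mbox{ in }\{1,2,3\}.$$
Given $j,k\in\{1,2,3\}$, choose $l\in\{1,2,3\}\setminus\{j,k\}$. By \eqref{eq block state} for the block $A_l(i)$,
$$|\varphi_i(c_jx_ic_k)|^2\le2\lambda^2\bigl(|x_ic_k|_l^2+|x_i^*c_j|_l^2\bigr)\le16\lambda^2z^2.$$
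As $x_i=\sum_{j,k}c_jx_ic_k$, we get $1=\varphi_i(x_i)\le36\lambda z$. Choosing $R$ with $18/R\le\frac12(36\lambda)^{-2}$ gives $\Delta\ge2^{-R-5}(36\lambda)^{-2}$.
\end{proof}

\noindent
For example, the three partitions of $\{1,\dots,n\}^3$ into lines parallel to an axis have $\Delta=3/n$ for the uniform measure. The $c_0$-sum over $n$ of their spaces is given by a system of length three, and it is not isomorphic to a complemented subspace of any JB$^*$-triple.

\begin{theorem}\label{t unweighted}
Let $\cF$ be a family of sets covering $I$, and let $X$ be the sequence lattice with norm $\norm a=\sup_{F\in\cF}(\sum_{i\in F}|a_i|^2)^{1/2}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is isomorphic to a complemented subspace of a C$^*$-algebra.
\item[(b)] $X$ is isomorphic to a complemented subspace of a JB$^*$-triple.
\item[(c)] There are two partitions $\cP_1,\cP_2$ of $I$ such that $\norm a$ is equivalent to $\sup_{A\in\cP_1\cup\cP_2}(\sum_{i\in A}|a_i|^2)^{1/2}$.
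\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{p two} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. Suppose that $X$ $\lambda$-factors through a JB$^*$-triple. By Lemma \ref{l compact} it suffices to prove (c) for finite $I$, with constants depending only on $\lambda$.

Take the system of Theorem \ref{t main} and put $c=1/(2d^2)$. Replace each block $A\in\cP_k$ by $A\cap\{w_k\ge c\}$ and the remaining singletons, and drop the weights. Every new block $A'$ satisfies $t(A')\le N(t)/c$. Conversely, for $F\in\cF$ we have $N(t1_F)=t(F)$, so some old block satisfies $\sum_{i\in A\cap F}w_k(i)t_i\ge2c\,t(F)$. The points with $w_k<c$ contribute at most $c\,t(F)$ to this sum. Hence $t(A\cap\{w_k\ge c\})\ge c\,t(F)$. So the norm of $X$ is equivalent to that of an unweighted system of length $d$.

By Lemma \ref{l CI} and iteration, it remains to show the following: a system as in Lemma \ref{l three} is equivalent to an unweighted system of length $d-1$, with constants depending only on $d$ and on the number $\eps$ of that lemma.

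Consider the maps $s:\cB\to\cB$ without fixed points, and let $n_s(i)$ be the number of $A\in\cB$ with $i\in A\cap s(A)$. Lemma \ref{l three} says that $\max_s\sum_i\mu(i)n_s(i)\ge\eps$ for every probability $\mu$. By the minimax theorem there is a random map $s$ with $\mathbb E\,n_s(i)\ge\eps$ for all $i$. Put
$$\Gamma(A)=\{B\in\cB:\ \mathbb P(s(A)=B)\ge\eps/d^2\}.$$
Then $A\notin\Gamma(A)$ and $|\Gamma(A)|\le d^2/\eps$. Each point $i$ lies in $d$ blocks, so two of these, say $A$ and $B$, satisfy $B\in\Gamma(A)$. For each $i$ choose one such pair and delete $i$ from $A$. Denote the reduced blocks by $A'$. Every point lies in $d-1$ of them, and
$$A\subset A'\cup\bigcup_{B\in\Gamma(A)}B'.$$
Therefore $\max_At(A')\le\max_At(A)\le(1+d^2/\eps)\max_At(A')$. Lemma \ref{l split} converts the reduced blocks into the required system of length $d-1$.
\end{proof}

\noindent
Weights allow longer systems. The next examples are analogues of Rosenthal's spaces $X_p$ \cite{Ros70} and of Schechtman's tensor powers \cite{Sch}, with freeness in place of independence. The estimate behind them is a form of Voiculescu's inequality \cite{Voi,JPX}. Given natural numbers $k,m,n$, put $\omega=1/m$ and $I=\{1,\dots,n\}^k$. For $F\subset\{1,\dots,k\}$ let $\cP_F$ be the partition in which two points share a block if their coordinates agree outside $F$. Let $X(k,m,n)$ be the sequence lattice with
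$$N(t)=\max_F\ \max_{A\in\cP_F}\ \omega^{|F|}\,t(A).$$

\begin{proposition}\label{p tensor}
The space $X(k,m,n)$ $2^k$-factors through a C$^*$-algebra.
\end{proposition}

\begin{proof}
Let $G$ be the free product of $n$ cyclic groups $G_1,\dots,G_n$ of order $m$. The average $p_j$ of the left translations by the elements of $G_j$ is a projection of trace $\omega$ in $C_r^*(G)$. Let $Q_j$ be the projection of $\ell_2(G)$ onto the span of the reduced words whose first letter lies in $G_j\setminus\{1\}$. The $Q_j$ are pairwise orthogonal and $(1-Q_j)p_j(1-Q_j)=\omega(1-Q_j)$. Hence
$$p_j\le2Q_jp_jQ_j+2(1-Q_j)p_j(1-Q_j)\le2(Q_j+\omega).$$
For $i\in I$ put $P_i=p_{i_1}\otimes\dots\otimes p_{i_k}\in C_r^*(G^k)$. Expanding the right side of $P_i\le2^k\bigotimes_l(Q_{i_l}+\omega)$ gives $\norm{\sum_it_iP_i}\le4^kN(t)$.

In the algebra of $I\times I$ matrices over $C_r^*(G^k)$, let $Ta$ be the matrix with first column $(a_iP_i)_i$ and zeros elsewhere. Then $\norm T\le2^k$. If $y$ has first column $(y_i)_i$, put $Sy=(\omega^{-k}\tau(P_iy_i))_i$, where $\tau$ is the canonical trace. Then $ST=id$. For $A\in\cP_F$ and $i\in A$, let $q$ be obtained from $P_i$ by replacing the factors indexed by $F$ with $1$. This projection depends only on $A$, dominates $P_i$, and has trace $\omega^{k-|F|}$. Thus
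$$\sum_{i\in A}|\tau(P_iy_i)|^2=\sum_{i\in A}|\tau(P_iy_iq)|^2\le\omega^k\sum_i\tau(qy_i^*y_iq)\le\omega^{2k-|F|}\norm y^2,$$
which shows that $\norm S\le1$.
\end{proof}

\begin{corollary}\label{c many}
For every $k$ there is a separable sequence lattice which factors through a C$^*$-algebra and whose norm is not equivalent to that of any system of length $k$.
\end{corollary}

\begin{proof}
Take the $c_0$-sum over $m$ of the spaces $X(k,m,m^2)$. It factors through a C$^*$-algebra by Proposition \ref{p tensor}. Suppose that its norm is equivalent to that of a system of length $k$. After scaling the weights, $\tn{\sqrt t\,}^2\le N(t)\le B\tn{\sqrt t\,}^2$ for some $B\ge1$. We restrict the system to a summand with $m>4Bk$, where $n=m^2$ and $n\omega=m$.

For $0\le j\le k$ call a point \emph{$j$-good} if one of its $k$ weights lies in $[\omega^j/(2B),2\omega^j]$. These $k+1$ intervals are disjoint, so no point is $j$-good for all $j$. Every point is $0$-good, because $\norm{e_i}=1$.

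Let $1\le j\le k$ and $A\in\cP_{\{1,\dots,j\}}$. By the definition of $N$, every $E\subset A$ satisfies
$$\omega^j|E|\le N(1_E)\le\max\{\omega^j|E|,\ m^{j-1}\}.$$
Let $E$ be the set of points of $A$ which are not $j$-good. There is a function $v$, the restriction of one of the $k$ weights to one of its blocks, with $v(E)\ge\omega^j|E|/B$. Put $E'=E\cap\{v>2\omega^j\}$. On $E\setminus E'$ we have $v<\omega^j/(2B)$, so $v(E')\ge\omega^j|E|/(2B)$. On the other hand $2\omega^j|E'|\le v(E')\le N(1_{E'})$, which forces $v(E')\le m^{j-1}$. Therefore $|E|\le2Bm^{2j-1}=2B|A|/m$.

So for each $j\ge1$ the proportion of points which are not $j$-good is at most $2B/m<1/k$. Some point is then $j$-good for all $j$, a contradiction.
\end{proof}

\noindent
We finish with symmetric norms, for which Proposition \ref{p kernel} gives a polynomial estimate directly.

\begin{theorem}\label{t symmetric}
Let $X$ be a sequence lattice on $\{1,\dots,n\}$ whose norm is invariant under permutations. If $X$ $\lambda$-factors through a JB$^*$-triple, then there is $\omega\in(0,1]$ such that
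$$\max\{\norm a_\infty,\sqrt\omega\norm a_2\}\le\norm a_X\le40\kappa^2\lambda^2\max\{\norm a_\infty,\sqrt\omega\norm a_2\}\qquad\forall a\in X.$$
Conversely, for all $n$ and all $\omega\in(0,1]$, the space with norm $\max\{\norm a_\infty,\sqrt\omega\norm a_2\}$ $3$-factors through a C$^*$-algebra.
\end{theorem}

\begin{proof}
The converse follows from Proposition \ref{p tensor} with $k=1$ and $m=\lceil1/\omega\rceil$, since $1/m\le\omega\le2/m$.

For the first part we may assume that $n\ge2$. Let $K$ be the kernel of a normal $\kappa\lambda$-factorization, and put $C=64(\kappa\lambda)^4$ and $\omega=\norm{1_I}_K/n$, where $I=\{1,\dots,n\}$. Let $t\ge0$ be non-zero. For a permutation $\sigma$ define $t^\sigma(\sigma j)=t_j$. The average of the $t^\sigma$ is the constant $t(I)/n$, and $\norm{t^\sigma}_K\le N(t)$. Hence $\omega\,t(I)\le N(t)$, which gives the lower estimate.

Put $\beta=\norm t_\infty+2\omega\,t(I)$. The off-diagonal entries of $K$ have average at most $n\omega/(n-1)\le2\omega$. So for a random $\sigma$ and fixed $j$, the expectation of $Kt^\sigma(\sigma j)$ is at most $\beta$. Thus each $j$ belongs to
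$$G_\sigma=\{j:\ Kt^\sigma(\sigma j)\le2\beta\}$$
with probability at least $1/2$. By the triangle inequality in $X$, some $\sigma$ satisfies $N(t1_{G_\sigma})\ge N(t)/4$. The function $u=(t1_{G_\sigma})^\sigma$ has $Ku\le2\beta$ on its support, so $N(u)\le2C\beta$ by Proposition \ref{p kernel}. Therefore
$$N(t)\le8C\beta\le24C\max\{\norm t_\infty,\omega\,t(I)\},$$
and $\sqrt{24C}\le40\kappa^2\lambda^2$.
\end{proof}

\end{document}
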